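\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On the gaps in the support of a free convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L54 Secondary: 30E20}

\begin{abstract}
We give a short proof of the theorem of Belinschi, Bercovici, and Ho
that free additive convolution on $\mathbb{R}$ and free multiplicative
convolution on $\mathbb{R}_{+}$ preserve the connectedness of supports.
The measures are arbitrary, and the only fact taken from free probability
is the existence of subordination functions in the upper half-plane.
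The same proof shows that convolving measures whose supports have $n_{1}$
and $n_{2}$ components produces at most $n_{1}n_{2}$ components, which
improves the bound $2n_{1}n_{2}-1$ known for compactly supported measures
on $\mathbb{R}$. We obtain this estimate on the unit circle as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be the free additive convolution of two Borel probability
measures $\mu_{1}$ and $\mu_{2}$ on $\mathbb{R}$, and write $n,n_{1},n_{2}$
for the numbers of connected components of the supports of
$\mu,\mu_{1},\mu_{2}$. The first estimates of $n$ in terms of $n_{1}$ and
$n_{2}$ concerned compactly supported measures whose densities have power
law behavior at the edges. For such measures, Bao, Erd\H{o}s, and Schnelli
\cite{BES} showed that $n=1$ if $n_{1}=n_{2}=1$, and Moreillon and Schnelli
\cite{MS} showed that $n\le2n_{1}n_{2}-1$. Ji \cite{Ji} proved the analog
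of the first result for free multiplicative convolution on
$\mathbb{R}_{+}=[0,+\infty)$.

Belinschi, Bercovici, and Ho \cite[Theorems 4.6 and 5.9]{BBH} established
both connectedness results for arbitrary measures, with bounded or unbounded
support. Their proof parametrizes the complement of $\supp(\mu)$ and then
applies a convexity argument to the parametrization. It relies on the
spectral radius formula of Haagerup and Larsen \cite{HL}, on an invertibility
criterion of Lehner \cite{Lehner}, and on the description of the boundary
values of the subordination functions as Denjoy--Wolff points. They also
deduced from \cite{MS}, by approximation, that $n\le2n_{1}n_{2}-1$ for all
compactly supported measures, and they left open the corresponding estimates
on the unit circle $\mathbb{T}$.

We show that none of these tools is needed if one asks how much mass lies
to the right of a gap, rather than where the gap is. Integrating the
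subordination equations and taking imaginary parts, we find that every gap
of $\supp(\mu)$ contains a point $t$ such that
\begin{equation}
\mu((t,+\infty))\equiv\mu_{1}((t_{1},+\infty))+\mu_{2}((t_{2},+\infty))
\pmod{1}\label{eq:intro}
\end{equation}
for some $t_{j}\notin\supp(\mu_{j})$. If the supports of $\mu_{1}$ and
$\mu_{2}$ are connected, the right side is an integer. All of the mass of
$\mu$ is then on one side of $t$, and so $\supp(\mu)$ is connected. In
general, the right side has at most $n_{1}n_{2}$ possible values modulo
$1$, and therefore
\[
n\le n_{1}n_{2},
\]
just as for classical convolution. The argument applies to both multiplicative
convolutions too. It uses no operators, no fixed point theory, and no
regularity theorem for free convolutions. It does not produce the
parametrization found in \cite{BBH}.

Relation (\ref{eq:intro}) is a gap labelling theorem, and the method has
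precedents. The closest one is the proof by Banks, Breuer, Garza-Vargas,
Seelig, and Simon \cite{BBGSS} of Sunada's gap labelling theorem for periodic
Jacobi matrices on trees. They express the logarithmic potential of the
density of states through Green's functions and then take arguments in a
gap, and it is this idea that we adapt. A formula for the logarithmic
potential of $\mu_{1}\boxplus\mu_{2}$ to the left of its (compact) support,
also verified by differentiation, appears in \cite{BCG}. The link between
integrality of traces and connectedness of spectra is familiar from operator
algebras \cite{GS,HST}. In fact, for compact supports, connectedness can be
derived from the theorem of Pimsner and Voiculescu \cite{PV} that
$C_{\rm red}^{*}(\mathbb{F}_{2})$ has no nontrivial projections. We make no
use of these results. We are not aware of an earlier statement of the bound
$n\le n_{1}n_{2}$ for free convolutions.

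Section \ref{sec:angles} contains the function theory, which is elementary.
It is applied to free additive convolution in Section \ref{sec:additive}
and to free multiplicative convolution on $\mathbb{R}_{+}$ in Section
\ref{sec:half-line}. Section \ref{sec:circle}, on which the preceding
results do not depend, treats the unit circle.

\section{Angles and gaps\label{sec:angles}}

We write $\mathbb{H}$ for the open upper half-plane, where $\arg$ takes
values in $(0,\pi)$. Given a Borel probability measure $\nu$ on $\mathbb{R}$,
set
\[
G_{\nu}(z)=\int_{\mathbb{R}}\frac{d\nu(s)}{z-s},\quad
\Theta_{\nu}(z)=\int_{\mathbb{R}}\arg(z-s)\,d\nu(s),\quad
m_{\nu}(t)=\nu((t,+\infty)),
\]
for $z\in\mathbb{H}$ and $t\in\mathbb{R}$. The function $\Theta_{\nu}$ is
the imaginary part of a primitive of $G_{\nu}$, namely of
$\int_{\mathbb{R}}[\log(z-s)-\log|i-s|]\,d\nu(s)$. By bounded convergence,
\begin{equation}
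\lim_{z\to t}\Theta_{\nu}(z)=\pi m_{\nu}(t)\quad\text{if }t\in\mathbb{R}
\text{ and }\nu(\{t\})=0.\label{eq:limit}
\end{equation}
Here and below, limits at real points are taken from within $\mathbb{H}$.
A \emph{gap} of $\nu$ is a component of $\mathbb{R}\setminus\supp(\nu)$.
The function $G_{\nu}$ continues analytically, with real values, across
every gap. We denote by $n(\nu)\in\{1,2,\dots,\infty\}$ the number of
components of $\supp(\nu)$. It exceeds the number of bounded gaps by one.

Our first lemma is a form of the Schwarz reflection principle.

\begin{lem}
\label{lem:reflection}Suppose that $f,\omega:\mathbb{H}\to\mathbb{H}$ are
analytic, and that $\lim_{z\to t}\Im f(\omega(z))=0$ for every $t$ in an
open interval $J$. Then $\omega$ continues analytically across some open
subinterval of $J$, on which it is real and strictly increasing.
\end{lem}

\begin{proof}
Since $\Im f$ has a positive minimum on each compact subset of $\mathbb{H}$,
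the point $\omega(z)$ leaves every such set as $z\to t\in J$. That is,
$\varphi=(\omega-i)/(\omega+i)$ satisfies $|\varphi(z)|\to1$. In a small
half-disk with diameter in $J$, the function $\log\varphi$ is thus defined,
and its real part tends to zero on the diameter. By reflection, $\varphi$
continues analytically across the diameter, where $|\varphi|=1$. In
particular, $\varphi$ is not constant. On a subinterval where $\varphi\ne1$,
the function $\omega$ is analytic and real,
$\omega'(t)=\lim_{y\downarrow0}\Im\omega(t+iy)/y\ge0$, and the zeros of
$\omega'$ are isolated.
\end{proof}

The next result serves for both $\boxplus$ and $\boxtimes$. In each case,
its hypotheses take only a few lines to verify.

\begin{prop}
\label{prop:labels}Let $\mu,\mu_{1},\mu_{2}$ be Borel probability measures
on $\mathbb{R}$, and let $f,f_{1},f_{2},\omega_{1},\omega_{2}$ be analytic
maps of $\mathbb{H}$ into itself such that
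\begin{enumerate}
\item $f=f_{1}\circ\omega_{1}=f_{2}\circ\omega_{2}$,
\item $1/f$ continues analytically, with real values, across every gap of
$\mu$, and
\item $\Theta_{\mu}+\arg f=\Theta_{\mu_{1}}\circ\omega_{1}
+\Theta_{\mu_{2}}\circ\omega_{2}$ on $\mathbb{H}$.
\end{enumerate}
Then every open interval disjoint from $\supp(\mu)$ contains a point $t$
such that the limits $t_{j}=\lim_{z\to t}\omega_{j}(z)$ exist, belong to
$\mathbb{R}\setminus\supp(\mu_{j})$, and satisfy
\begin{equation}
m_{\mu}(t)+\varepsilon=m_{\mu_{1}}(t_{1})+m_{\mu_{2}}(t_{2}),\qquad
\varepsilon=\begin{cases}
0 & \text{if }f(t)>0,\\
1 & \text{if }f(t)<0.
\end{cases}\label{eq:labels}
\end{equation}
\end{prop}

\begin{proof}
Choose an open subinterval $J$ free of zeros of $1/f$. Then $f$ is real and
of constant sign on $J$, so $\arg f(z)\to\varepsilon\pi$ as $z\to t\in J$.
By (1) and Lemma \ref{lem:reflection}, we can shrink $J$ so that $\omega_{1}$
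and $\omega_{2}$ are analytic, real, and strictly increasing on it. Discard
the countably many $t\in J$ for which $\omega_{j}(t)$ is an atom of $\mu_{j}$
for some $j$. At each remaining point, (3) and (\ref{eq:limit}) give
\[
m_{\mu}(t)+\varepsilon=m_{\mu_{1}}(\omega_{1}(t))+m_{\mu_{2}}(\omega_{2}(t)).
\]
The left side does not depend on $t$, and both terms on the right are
nonincreasing in $t$. Hence neither term depends on $t$. If $t'<t<t''$ are
three of the remaining points, it follows that $\mu_{j}$ vanishes on the
neighborhood $(\omega_{j}(t'),\omega_{j}(t''))$ of $t_{j}=\omega_{j}(t)$.
\end{proof}

\begin{cor}
\label{cor:count}In the situation of Proposition \emph{\ref{prop:labels}},
we have $n(\mu)\le n(\mu_{1})n(\mu_{2})$.
\end{cor}

\begin{proof}
For any $\nu$, the function $m_{\nu}$ is constant on each gap. It equals
$0$ or $1$ on an unbounded gap, and it takes distinct values in $(0,1)$ on
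distinct bounded gaps. Therefore the set
$\Lambda(\nu)\subset\mathbb{R}/\mathbb{Z}$, consisting of $0$ and the
residues of the values of $m_{\nu}$ on gaps, has $n(\nu)$ elements. By
(\ref{eq:labels}), $\Lambda(\mu)\subset\Lambda(\mu_{1})+\Lambda(\mu_{2})$.
\end{proof}

\section{Free additive convolution\label{sec:additive}}

The function $F_{\nu}=1/G_{\nu}$ maps $\mathbb{H}$ into itself. We need the
subordination theorem of Voiculescu \cite{Voic} and Biane \cite{Biane} only
in its basic form, which says nothing about boundary values; see \cite{BB}
for a short proof.

\begin{thm}
\label{thm:sub-add}Given Borel probability measures $\mu_{1},\mu_{2}$ on
$\mathbb{R}$ and $\mu=\mu_{1}\boxplus\mu_{2}$, there are analytic maps
$\omega_{1},\omega_{2}:\mathbb{H}\to\mathbb{H}$ such that
$\lim_{y\uparrow\infty}\omega_{j}(iy)/iy=1$ and
\[
F_{\mu}(z)=F_{\mu_{1}}(\omega_{1}(z))=F_{\mu_{2}}(\omega_{2}(z))
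=\omega_{1}(z)+\omega_{2}(z)-z,\quad z\in\mathbb{H}.
\]
\end{thm}

\begin{lem}
\label{lem:angle-add}With this notation,
$\Theta_{\mu}+\arg F_{\mu}=\Theta_{\mu_{1}}\circ\omega_{1}
+\Theta_{\mu_{2}}\circ\omega_{2}$.
\end{lem}

\begin{proof}
Theorem \ref{thm:sub-add} gives
\[
G_{\mu_{1}}(\omega_{1})\omega_{1}'+G_{\mu_{2}}(\omega_{2})\omega_{2}'
=G_{\mu}\cdot(1+F_{\mu}')=G_{\mu}+\frac{F_{\mu}'}{F_{\mu}}.
\]
Integrating and taking imaginary parts, we obtain the identity up to an
additive constant. The constant is zero because each of the four terms,
evaluated at $iy$, tends to $\pi/2$ as $y\uparrow\infty$.
\end{proof}

We can now prove \cite[Theorem 4.6]{BBH}, together with a stronger form of
\cite[Corollary 2.4]{BBH}.

\begin{thm}
\label{thm:add}For arbitrary Borel probability measures $\mu_{1},\mu_{2}$
on $\mathbb{R}$, the measure $\mu=\mu_{1}\boxplus\mu_{2}$ satisfies
\[
n(\mu)\le n(\mu_{1})n(\mu_{2}).
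\]
In particular, $\supp(\mu)$ is connected whenever $\supp(\mu_{1})$ and
$\supp(\mu_{2})$ are. Moreover, if $\supp(\mu)$ is bounded above
\emph{(}or below\emph{)}, then so are both $\supp(\mu_{1})$ and
$\supp(\mu_{2})$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:angle-add}, Proposition \ref{prop:labels} applies with
$f=F_{\mu}$ and $f_{j}=F_{\mu_{j}}$, so Corollary \ref{cor:count} gives the
inequality. If $\supp(\mu)$ is bounded above, use (\ref{eq:labels}) with
$t$ to the right of $\supp(\mu)$. Then $m_{\mu}(t)=0$ and $F_{\mu}(t)>0$, so
$m_{\mu_{1}}(t_{1})=m_{\mu_{2}}(t_{2})=0$, and both supports are bounded
above. If $\supp(\mu)$ is bounded below, take $t$ to its left. Then
$m_{\mu}(t)=1$ and $F_{\mu}(t)<0$, so
$m_{\mu_{1}}(t_{1})=m_{\mu_{2}}(t_{2})=1$, and both supports are bounded
below.
\end{proof}

\begin{rem}
Equality can occur with $n(\mu_{1})=n(\mu_{2})=2$. Take two free projections
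with traces $a$ and $b$, where $0<a<b<1-a$. By the standard description of
such a pair (see \cite{VDN}), the distribution of their sum has isolated
atoms of masses $1-a-b$ and $b-a$ at $0$ and $1$, and it gives mass $a$ to
each of two intervals placed symmetrically about $1$. The values of $m_{\mu}$
on the three bounded gaps are $a$, $b$, and $a+b$.
\end{rem}

\section{Free multiplicative convolution on $\mathbb{R}_{+}$\label{sec:half-line}}

Since $\delta_{0}\boxtimes\nu=\delta_{0}$ for every $\nu$, we consider only
measures other than $\delta_{0}$. The convolution of two such measures is
again different from $\delta_{0}$. The usual transforms of a probability
measure $\nu\ne\delta_{0}$ on $\mathbb{R}_{+}$ are
\begin{equation}
\psi_{\nu}(z)=\int\frac{zs}{1-zs}\,d\nu(s),\qquad
\eta_{\nu}(z)=\frac{\psi_{\nu}(z)}{1+\psi_{\nu}(z)},\label{eq:eta}
\end{equation}
for $z\in\mathbb{C}\setminus\mathbb{R}_{+}$. The following result is due to
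Biane \cite{Biane}; see also \cite{BB} and \cite[Section 3.4.2]{BBCF}.

\begin{thm}
\label{thm:sub-mult}Given Borel probability measures
$\mu_{1},\mu_{2}\ne\delta_{0}$ on $\mathbb{R}_{+}$ and
$\mu=\mu_{1}\boxtimes\mu_{2}$, there are analytic maps $w_{1},w_{2}$ of
$\mathbb{C}\setminus\mathbb{R}_{+}$ into itself such that
$w_{j}(\mathbb{H})\subset\mathbb{H}$,
$w_{j}(\overline{z})=\overline{w_{j}(z)}$, and
\[
\eta_{\mu}(z)=\eta_{\mu_{1}}(w_{1}(z))=\eta_{\mu_{2}}(w_{2}(z))
=\frac{w_{1}(z)w_{2}(z)}{z},\quad z\in\mathbb{C}\setminus\mathbb{R}_{+}.
\]
\end{thm}

We pass to the variable $1/z$. Set $\omega_{j}(z)=1/w_{j}(1/z)$, and define
$K_{\nu}$ by
\[
\frac{1}{K_{\nu}(z)}=\int_{\mathbb{R}_{+}}\frac{s\,d\nu(s)}{z-s}
=zG_{\nu}(z)-1.
\]
The functions $\omega_{j}$ and $K_{\nu}$ map $\mathbb{H}$ into $\mathbb{H}$
and $(-\infty,0)$ into $(-\infty,0)$. Since $1/\eta_{\nu}(1/z)=1+K_{\nu}(z)$,
Theorem \ref{thm:sub-mult} takes the form
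\begin{equation}
K_{\mu}=K_{\mu_{1}}\circ\omega_{1}=K_{\mu_{2}}\circ\omega_{2},\qquad
\omega_{1}(z)\omega_{2}(z)=z(1+K_{\mu}(z)).\label{eq:K}
\end{equation}
The first of these relations can also be written as
\begin{equation}
\omega_{j}(z)G_{\mu_{j}}(\omega_{j}(z))=zG_{\mu}(z)
=\frac{1+K_{\mu}(z)}{K_{\mu}(z)},\quad j=1,2.\label{eq:zG}
\end{equation}

\begin{lem}
\label{lem:angle-mult}With this notation,
$\Theta_{\mu}+\arg K_{\mu}=\Theta_{\mu_{1}}\circ\omega_{1}
+\Theta_{\mu_{2}}\circ\omega_{2}$.
\end{lem}

\begin{proof}
By (\ref{eq:zG}) and (\ref{eq:K}),
\begin{align*}
G_{\mu_{1}}(\omega_{1})\omega_{1}'+G_{\mu_{2}}(\omega_{2})\omega_{2}'
 & =zG_{\mu}\cdot\left(\frac{\omega_{1}'}{\omega_{1}}
 +\frac{\omega_{2}'}{\omega_{2}}\right)\\
 & =zG_{\mu}\cdot\left(\frac{1}{z}+\frac{K_{\mu}'}{1+K_{\mu}}\right)
 =G_{\mu}+\frac{K_{\mu}'}{K_{\mu}}.
\end{align*}
As before, the identity follows up to a constant. The constant is zero
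because each of the four terms tends to $\pi$ as $z\to-1$.
\end{proof}

The next statement contains \cite[Theorem 5.9]{BBH}.

\begin{thm}
\label{thm:mult}For arbitrary Borel probability measures
$\mu_{1},\mu_{2}\ne\delta_{0}$ on $\mathbb{R}_{+}$, the measure
$\mu=\mu_{1}\boxtimes\mu_{2}$ satisfies
\[
n(\mu)\le n(\mu_{1})n(\mu_{2}).
\]
In particular, $\supp(\mu)$ is connected whenever $\supp(\mu_{1})$ and
$\supp(\mu_{2})$ are. Moreover, if $\supp(\mu)$ is bounded \emph{(}or does
not contain $0$\emph{)}, then the same is true of both $\supp(\mu_{1})$ and
$\supp(\mu_{2})$.
\end{thm}

\begin{proof}
By (\ref{eq:K}) and Lemma \ref{lem:angle-mult}, Proposition \ref{prop:labels}
applies with $f=K_{\mu}$ and $f_{j}=K_{\mu_{j}}$, so Corollary \ref{cor:count}
gives the inequality. If $\supp(\mu)$ is bounded, use (\ref{eq:labels}) with
$t$ to its right. Then $m_{\mu}(t)=0$ and $K_{\mu}(t)>0$, so
$m_{\mu_{j}}(t_{j})=0$ and $\supp(\mu_{j})$ is bounded for $j=1,2$.

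If $0\notin\supp(\mu)$, take $0<t<\min\supp(\mu)$. Then $m_{\mu}(t)=1$ and
$K_{\mu}(t)<0$, so $m_{\mu_{j}}(t_{j})=1$. Thus $t_{j}$ lies to the left of
$\supp(\mu_{j})$, and $G_{\mu_{j}}(t_{j})<0$. Letting $z\to t$ in
(\ref{eq:zG}) yields $t_{j}G_{\mu_{j}}(t_{j})=tG_{\mu}(t)<0$. Hence
$t_{j}>0$, and $0\notin\supp(\mu_{j})$.
\end{proof}

\section{Free multiplicative convolution on $\mathbb{T}$\label{sec:circle}}

For a Borel probability measure $\nu$ on $\mathbb{T}$, formulas (\ref{eq:eta})
define $\psi_{\nu}$ and $\eta_{\nu}$ in the unit disk $\mathbb{D}$. We have
$\eta_{\nu}(\mathbb{D})\subset\mathbb{D}$ and $\eta_{\nu}(0)=0$. If
$z\in\mathbb{T}$ and $1/z\notin\supp(\nu)$, then $\psi_{\nu}$ is analytic at
$z$ and $\Re\psi_{\nu}(z)=-1/2$, so $\eta_{\nu}$ is analytic at $z$ and
$\eta_{\nu}(z)\in\mathbb{T}\setminus\{1\}$. For the following form of
subordination, see \cite{Biane,BB} and \cite[Theorem 2.2]{BBH-circle}.

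\begin{thm}
\label{thm:sub-circle}Given Borel probability measures $\mu_{1},\mu_{2}$ on
$\mathbb{T}$ and $\mu=\mu_{1}\boxtimes\mu_{2}$, there are analytic maps
$\omega_{1},\omega_{2}:\mathbb{D}\to\mathbb{D}$ such that $\omega_{j}(0)=0$,
$\eta_{\mu}=\eta_{\mu_{1}}\circ\omega_{1}=\eta_{\mu_{2}}\circ\omega_{2}$, and
$\omega_{1}(z)\omega_{2}(z)=z\eta_{\mu}(z)$ for $z\in\mathbb{D}$.
\end{thm}

The gaps of $\nu$ are now the components of $\mathbb{T}\setminus\supp(\nu)$.
If there are $g(\nu)$ of them, then $\supp(\nu)$ has
$n(\nu)=\max\{g(\nu),1\}$ components. In place of $\Theta_{\nu}$ and $m_{\nu}$
we use
\[
L_{\nu}(z)=\int_{\mathbb{T}}\log(1-zs)\,d\nu(s),\qquad
N_{\nu}(\alpha)=\int_{\mathbb{T}}[\alpha-2\arg(1-e^{i\alpha}s)]\,d\nu(s),
\]
with principal branches, where $z\in\mathbb{D}$ and $\alpha\in\mathbb{R}$ is
such that $e^{-i\alpha}$ is not an atom of $\nu$. By bounded convergence,
\begin{equation}
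\lim_{\mathbb{D}\ni z\to e^{i\alpha}}(-2\Im L_{\nu}(z))
=N_{\nu}(\alpha)-\alpha.\label{eq:limit-circle}
\end{equation}
For $s=e^{-i\beta}$, the integrand defining $N_{\nu}$ equals
$\beta+\pi+2\pi\lfloor(\alpha-\beta)/2\pi\rfloor$. Consequently,
\[
N_{\nu}(\alpha')-N_{\nu}(\alpha)
=2\pi\nu(\{e^{-i\beta}:\alpha<\beta<\alpha'\}),\quad
\alpha<\alpha'\le\alpha+2\pi.
\]
Thus $N_{\nu}$ is nondecreasing, and its residue modulo $2\pi$ does not
change while $e^{-i\alpha}$ stays in one gap. We call this residue the
\emph{label} of the gap. Distinct gaps have distinct labels, because both
arcs joining them carry positive mass.

\begin{thm}
\label{thm:circle}For arbitrary Borel probability measures $\mu_{1},\mu_{2}$
on $\mathbb{T}$, the measure $\mu=\mu_{1}\boxtimes\mu_{2}$ satisfies
\[
n(\mu)\le n(\mu_{1})n(\mu_{2}).
\]
Moreover, if one of the measures $\mu_{j}$ has support $\mathbb{T}$, then so
does $\mu$.
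\end{thm}

\begin{proof}
We may assume that $\mu$ has a gap, so $\eta_{\mu}$, $\omega_{1}$, and
$\omega_{2}$ do not vanish identically. Since
$zL_{\nu}'(z)=-\psi_{\nu}(z)$ and $\psi_{\mu}=\eta_{\mu}/(1-\eta_{\mu})$,
Theorem \ref{thm:sub-circle} gives
\[
(L_{\mu_{1}}\circ\omega_{1}+L_{\mu_{2}}\circ\omega_{2})'
=-\psi_{\mu}\cdot\left(\frac{1}{z}+\frac{\eta_{\mu}'}{\eta_{\mu}}\right)
=L_{\mu}'-\frac{\eta_{\mu}'}{1-\eta_{\mu}}.
\]
Integrating from $0$, and noting that $L_{\delta_{1}}(z)=\log(1-z)$, we get
\begin{equation}
L_{\mu}+L_{\delta_{1}}\circ\eta_{\mu}
=L_{\mu_{1}}\circ\omega_{1}+L_{\mu_{2}}\circ\omega_{2}.\label{eq:L}
\end{equation}

Fix a gap of $\mu$ and an open interval $J$ such that $e^{-i\alpha}$ lies in
this gap for $\alpha\in J$. The Schwarz lemma gives
$|\eta_{\mu}|\le|\omega_{j}|$, so $|\omega_{j}(z)|\to1$ as $z\to e^{i\alpha}$,
$\alpha\in J$. In a small half-disk in $\mathbb{H}$ with diameter in $J$, a
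branch of $\alpha_{j}(\zeta)=-i\log\omega_{j}(e^{i\zeta})$ therefore has
positive imaginary part that tends to zero on the diameter. Reflecting as in
Lemma \ref{lem:reflection} and shrinking $J$, we obtain
$\omega_{j}(e^{i\alpha})=e^{i\alpha_{j}(\alpha)}$, with $\alpha_{j}$ real,
continuous, and strictly increasing on $J$. Set
$\gamma(\alpha)=\alpha_{1}(\alpha)+\alpha_{2}(\alpha)-\alpha$. Then
$e^{i\gamma(\alpha)}=\eta_{\mu}(e^{i\alpha})\ne1$, so
$N_{\delta_{1}}(\gamma(\alpha))$ is a constant odd multiple of $\pi$ on $J$.

Apply (\ref{eq:limit-circle}) to the four terms of (\ref{eq:L}). The linear
terms cancel, and we find that
\[
N_{\mu}(\alpha)+N_{\delta_{1}}(\gamma(\alpha))
=N_{\mu_{1}}(\alpha_{1}(\alpha))+N_{\mu_{2}}(\alpha_{2}(\alpha))
\]
for all but countably many $\alpha\in J$. The left side is constant and both
terms on the right are nondecreasing, so these terms are constant. As in
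Proposition \ref{prop:labels}, it follows that
$e^{-i\alpha_{j}(\alpha)}\notin\supp(\mu_{j})$ for $j=1,2$. Hence both
$\mu_{1}$ and $\mu_{2}$ have gaps, and every label of $\mu$ is obtained by
adding $\pi$ to the sum of a label of $\mu_{1}$ and a label of $\mu_{2}$.
Therefore $g(\mu)\le g(\mu_{1})g(\mu_{2})$, and both assertions follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBGSS}J. Banks, J. Breuer, J. Garza-Vargas, E. Seelig, and B. Simon,
\emph{A useful formula for periodic Jacobi matrices on trees}, Proc. Natl.
Acad. Sci. USA \textbf{121} (2024); arXiv:2309.00437.

\bibitem{BES}Z. Bao, L. Erd\H{o}s, and K. Schnelli, \emph{On the support of
the free additive convolution}, J. Anal. Math. \textbf{142} (2020), 323--348.

\bibitem{BB}S. T. Belinschi and H. Bercovici, \emph{A new approach to
subordination results in free probability}, J. Anal. Math. \textbf{101}
(2007), 357--365.

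\bibitem{BBCF}S. T. Belinschi, H. Bercovici, M. Capitaine, and M. F\'evrier,
\emph{Outliers in the spectrum of large deformed unitarily invariant models},
Ann. Probab. \textbf{45} (2017); arXiv:1412.4916.

\bibitem{BBH-circle}S. T. Belinschi, H. Bercovici, and C.-W. Ho,
\emph{Regularity for free multiplicative convolution on the unit circle},
Pacific J. Math. \textbf{322} (2023); arXiv:2205.07114.

\bibitem{BBH}S. T. Belinschi, H. Bercovici, and C.-W. Ho, \emph{On the support
of free convolutions}, arXiv:2408.06573.

\bibitem{BCG}D. Belius, F. Concetti, and G. Genovese, \emph{Variational formula
for the logarithmic potential of free additive convolutions}, arXiv:2506.19064.

\bibitem{Biane}P. Biane, \emph{Processes with free increments}, Math. Z.
\textbf{227} (1998), 143--174.

\bibitem{GS}A. Guionnet and D. Shlyakhtenko, \emph{Free diffusions and matrix
models with strictly convex interaction}, Geom. Funct. Anal. \textbf{18}
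(2009); arXiv:math/0701787.

\bibitem{HL}U. Haagerup and F. Larsen, \emph{Brown's spectral distribution
measure for $R$-diagonal elements in finite von Neumann algebras}, J. Funct.
Anal. \textbf{176} (2000), 331--367.

\bibitem{HST}U. Haagerup, H. Schultz, and S. Thorbj{\o}rnsen, \emph{A random
matrix approach to the lack of projections in $C_{\rm red}^{*}(\mathbb{F}_{2})$},
Adv. Math. \textbf{204} (2006), 1--83.

\bibitem{Ji}H. C. Ji, \emph{Regularity properties of free multiplicative
convolution on the positive line}, Int. Math. Res. Not. (2021), 4522--4563.

\bibitem{Lehner}F. Lehner, \emph{On the computation of spectra in free
probability}, J. Funct. Anal. \textbf{183} (2001), 451--471.

\bibitem{MS}P. Moreillon and K. Schnelli, \emph{The support of the free
additive convolution of multi-cut measures}, arXiv:2201.05582.

\bibitem{PV}M. Pimsner and D. Voiculescu, \emph{$K$-groups of reduced crossed
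products by free groups}, J. Operator Theory \textbf{8} (1982), 131--156.

\bibitem{Voic}D. Voiculescu, \emph{The analogues of entropy and of Fisher's
information measure in free probability theory. I}, Comm. Math. Phys.
\textbf{155} (1993), 71--92.

\bibitem{VDN}D. Voiculescu, K. Dykema, and A. Nica, \emph{Free random
variables}, CRM Monograph Series, vol. 1, Amer. Math. Soc., Providence, RI,
1992.

\end{thebibliography}

\end{document}
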